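\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\os}{\mathcal O}
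\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\sep}{\mathrm{sep}}

\title{\'Etale $K$-Theory and Reduced Norms\\ over Higher Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Matsukawa's conjecture that the reduced norm on $K_2$ is injective for every division algebra over every three-dimensional local field.
This settles the higher local Merkurjev--Suslin conjecture in all dimensions in which it can hold.
We deduce it from a Lichtenbaum--Quillen theorem, with the optimal range, for division algebras over local fields of any dimension, with no restriction on characteristic or ramification.
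We also show that $\SK_1$ over a three-dimensional local field is cyclic of order the index divided by the period, and that $\SK_2$ over a four-dimensional local field is cyclic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $D$ be a central division algebra over a field $F$.
For $i=1,2$, let $\SK_i(D)$ be the kernel of the reduced norm $\Nrd_i\colon K_i(D)\to K_i(F)$.
This paper concerns these kernels, and the whole $K$-theory of $D$, when $F$ is a higher local field.

\subsection*{Background}

Merkurjev and Suslin predicted that $\SK_2(D)$ vanishes over local and global fields \cite[Remark 17.5]{MS}.
Matsukawa recently proved this and took up the question over higher local fields \cite{Mat}.
He obtained the vanishing in dimension two, and in dimension three when the first residue field has characteristic zero \cite[Theorem 4.2.1, Corollary 5.2.1]{Mat}.
He also computed the cokernel of $\Nrd_2$ over all three-dimensional local fields \cite[Theorem 5.1.4]{Mat}.
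Platonov's algebras with nonzero $\SK_1$ \cite{Pla} give counterexamples to the vanishing from dimension four on \cite[Remark 5.3.3]{Mat}.
This leaves the three-dimensional fields with characteristic sequence $(0,p,p)$ or $(p,p,p)$, for which the vanishing is \cite[Conjecture 5.3.1]{Mat}.

The difficulty lies at the residue characteristic $p$.
At other primes, the rigidity theorem of Suslin and Yufryakov \cite{SY} reduces the $K$-theory of $D$ to that of its residue algebra.
At $p$, Hesselholt, Larsen and Lindenstrauss \cite{HLL} treated finite residue fields by trace methods, following Hesselholt and Madsen \cite{HM}.
Over an imperfect residue field, however, $D$ need not be split by any unramified extension.
In dimension two, Matsukawa handles these wild algebras by an induction on the index, which uses that the residue field has $p$-rank one.

\subsection*{Main results}

\begin{introthm}[Theorem~\ref{thm:vanishing}]\label{intro:A}
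Let $F$ be a three-dimensional local field and $D$ a central division algebra over $F$.
Then $\SK_2(D)=0$.
\end{introthm}

With Matsukawa's computation of the cokernel, this gives in every characteristic an exact sequence
\[
0\longrightarrow K_2(D)\xrightarrow{\ \Nrd_2\ }K_2(F)\xrightarrow{\ [D]\cup-\ }\tfrac1{\per D}\Z/\Z\longrightarrow0 .
\]
Theorem~\ref{intro:A} follows from a statement about all degrees and all dimensions.

\begin{introthm}[Theorem~\ref{thm:LQ}]\label{intro:B}
Let $F$ be an $h$-dimensional local field and $D$ a central division algebra over $F$.
Then
\[
K_j(D)\longrightarrow K_j^{\et}(D)
\]
is bijective for $j\ge h-1$ and injective for $j=h-2$.
The range is optimal for every $D$: the fiber of $K(D)\to K^{\et}(D)$ has nonzero $\pi_{h-3}$.
\end{introthm}

This is the range known for $D=F$ \cite[Theorem 1.2]{CM}, and it does not depend on the index.
For $h=1$ and $j\ge1$ the statement is \cite[Lemma 1.1.5]{Mat}.
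We can also describe the kernels in the first dimension in which they can be nonzero.

\begin{introthm}[Theorem~\ref{thm:cyclic}]\label{intro:C}
Let $D$ be a central division algebra over an $h$-dimensional local field.
\begin{enumerate}
\item If $h=3$, then $\SK_1(D)$ is cyclic of order $\ind D/\per D$.
\item If $h=4$, then $\SK_2(D)$ is cyclic of order dividing $\ind D/\per D$.
\end{enumerate}
\end{introthm}

Part~(1) extends Platonov's calculation for tame products of two cyclic algebras \cite{Pla}.
The idea of detecting $\SK_1$ and $\SK_2$ in Galois cohomology of degrees four and five is due to Suslin \cite{SusSK} and to Kahn and Levine \cite{KL}.

\subsection*{Organization}

We prove Theorem~\ref{intro:B} by induction on $h$, applying the localization sequence of the maximal order to the fiber of the cyclotomic trace.
Section~\ref{sec:tc} contains the general facts on $\TC$ that we use.
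Section~\ref{sec:rigidity} compares the order with its residue algebra by adapting the rigidity proof of Clausen, Mathew and Morrow \cite{CMM}.
Section~\ref{sec:devissage} is the main step.
It shows that, modulo $(p,v_1)$, the failure of d\'evissage for $\TC$ is bounded above in terms of the $p$-rank of the residue field alone.
Section~\ref{sec:LQ} carries out the induction, and Section~\ref{sec:nrd} deduces Theorems~\ref{intro:A} and~\ref{intro:C}.
The proofs of the three theorems do not use the results of \cite{Mat}.

\section*{Conventions}

\paragraph{Twisted $K$-theory.}
$K$-theory is nonconnective.
We write $i_D\colon K(F)\to K(D)$ for extension of scalars and $N_{D/F}\colon K(D)\to K(F)$ for restriction of scalars, also called the norm.
The map $i_D$ is a rational equivalence when $D$ is central.
The spectrum $K^{\et}(D)$ consists of the global sections of the hypersheafification of $E\mapsto K(D\otimes_FE)$ on the small \'etale site of $F$.

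\paragraph{Local fields.}
A $0$-dimensional local field is a finite field.
An $h$-dimensional local field is a complete discretely valued field whose residue field is an $(h-1)$-dimensional local field.
In characteristic $p$ such a field has $[F:F^p]=p^h$, and the $p$-part of $\Q/\Z(i)$ means $\colim_rW_r\Omega^i_{\log}[-i]$.
We use the following results of Kato \cite{Kato}.
The groups $H^s(F,\Q/\Z(i))$ vanish for $s>h+1$, and $\operatorname{cd}_\ell F=h+1$ for $\ell\ne\operatorname{char}F$.
There is a canonical isomorphism $H^{h+1}(F,\Q/\Z(h))\cong\Q/\Z$.
Every nonzero Brauer class pairs nontrivially with $K^M_{h-1}(F)$.

\paragraph{Spectra.}
We write $\Sp_{\le b}$ for the spectra with no homotopy above degree $b$, and $\T$ for the circle group.
Fix a prime $\ell$.
Let $v$ be a $v_1$-self-map of $\mathbb S/\ell$, and let $V$ be its cofiber.
For a spectrum $X$ put
\[
\Gamma X=\fib\bigl(X/\ell\to X/\ell[v^{-1}]\bigr).
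\]
Its homotopy is $v$-power torsion and $\Gamma X/v\simeq X\otimes V$.
Hence $\Gamma$ inverts every map that is inverted by $-\otimes V$.
If $X$ is bounded above, then $\Gamma X=X/\ell$.
We use cyclotomic spectra as in \cite{NS}, and $\TC$ is $\ell$-completed.
For a ring spectrum $R$ we put
\[
\Kinv(R)=\fib\bigl(K(R)\to\TC(R)\bigr),\qquad B(R)=\Gamma\Kinv(R).
\]
Both are localizing invariants.

\section{Topological cyclic homology with finite coefficients}\label{sec:tc}

This section records Galois descent for $\THH$ of associative algebras.
It then expresses $\TC\otimes V$ through functors that commute with colimits.

\subsection{Galois descent}

\begin{lemma}\label{lem:galois}
Let $E/\kappa$ be a finite Galois extension with group $G$, and let $R$ be an associative $\kappa$-algebra.
Then the maps
\[
\THH(R)\to\THH(R_E)^{hG},\quad
\THH(R)^{tC_\ell}\to\bigl(\THH(R_E)^{tC_\ell}\bigr)^{hG},\quad
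\bigl(\TC(R_E)/\ell\bigr)_{hG}\to\TC(R)/\ell
\]
are equivalences, the last one being induced by the norm.
\end{lemma}
\begin{proof}
\'Etale base change gives $\pi_*\THH(R_E)=\pi_*\THH(R)\otimes_\kappa E$, and the norm acts by the trace of $E/\kappa$.
These $G$-modules are induced, by the normal basis theorem.
This gives the first equivalence, and also $\THH(R_E)_{hG}\simeq\THH(R)$.
The third equivalence follows because $\TC/\ell$ preserves colimits of connective cyclotomic spectra \cite[Theorem 2.7]{CMM}.
The second holds on each Postnikov layer, and $(-)^{tC_\ell}$ commutes with the Postnikov limit \cite[Lemma I.2.6]{NS}.
\end{proof}

\subsection{A three-step filtration}

Let $X$ and $Y$ be bounded below $\T$-spectra, with $Y$ a module over $\THH(\Z)$ in $\T$-spectra.
Given equivariant maps $u\colon X\to Y$ and $\varphi\colon X\to Y^{tC_\ell}$, put
\[
\TC(X,Y)=\fib\bigl(\varphi^{h\T}-\can\circ u^{h\T}\colon X^{h\T}\longrightarrow(Y^{tC_\ell})^{h\T}\bigr).
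\]
After $\ell$-completion, the target is $Y^{t\T}$ \cite[Lemma II.4.2]{NS}, and for $u=\mathrm{id}$ we recover $\TC(X)$.
Let $\lambda$ be the standard representation of $\T$ and $a\colon S^{-\lambda}\to S^0$ its Euler class.

\begin{proposition}\label{prop:three}
There is an integer $c$, depending only on $V$, such that $\TC(X,Y)\otimes V$ has a natural filtration with the three graded pieces
\[
(X/a^c)^{h\T}\otimes V,\qquad \Sigma(S^{-c\lambda}\otimes X)_{h\T}\otimes V,\qquad \fib(u)^{t\T}\otimes V .
\]
\end{proposition}

Note that $(X/a^c)^{h\T}$ is naturally built from $c$ shifts of $X$.
The proof is modeled on the treatment of $\F_\ell$-modules in \cite[\S2.2]{CMM}.
It rests on the following form of the Tate nilpotence of Hahn and Wilson \cite{HW}.

\begin{lemma}\label{lem:nilp}
There is an integer $c$ such that $a^c\colon S^{-c\lambda}\otimes Y^{tC_\ell}\otimes V\to Y^{tC_\ell}\otimes V$ is nullhomotopic, naturally in the $\THH(\Z)$-module $Y$.
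\end{lemma}
\begin{proof}
Put $R=\THH(\Z)^{tC_\ell}$.
It suffices to find an $R$-linear equivariant nullhomotopy on $R\otimes V$.
With $V^\vee$ the dual of $V$, the map $a^c$ is an element of $\pi_0(S^{c\lambda}\otimes R\otimes V\otimes V^\vee)^{h\T}$.
The colimit of these groups over $c$ is $\pi_0((R\otimes V)^{t\T}\otimes V^\vee)$.
So it is enough to show that $(R\otimes V)^{t\T}=0$.

There is an equivariant cofiber sequence $\TR(\Z)_{hC_\ell}\to\TR(\Z)\to\THH(\Z)$ \cite{AN}.
The Tate orbit lemma \cite[Lemma I.2.1]{NS} then gives $R\simeq\TR(\Z)^{tC_\ell}$.
The spectrum $\TR(\Z)\otimes V$ is bounded, by the Bounded $\TR$ theorem of \cite[Introduction]{HW} at height zero.
It is therefore a finite extension of shifted $\F_\ell$-vector spaces with trivial action.
Finally $(\F_\ell^{tC_\ell})^{t\T}=0$, since the Euler class of $\T/C_\ell$ acts on $\pi_*\F_\ell^{t\T}=\F_\ell[t^{\pm1}]$ by $\ell t=0$.
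\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Tensor everything with $V$.
Restrict the map defining $\TC(X,Y)$ along $a^c\colon(S^{-c\lambda}\otimes X)^{h\T}\to X^{h\T}$, whose cofiber is the first piece.
By Lemma~\ref{lem:nilp}, $\varphi^{h\T}$ becomes null.
Up to sign, what remains is
\[
(S^{-c\lambda}\otimes X)^{h\T}\xrightarrow{\ \can\ }(S^{-c\lambda}\otimes X)^{t\T}\simeq X^{t\T}\xrightarrow{\ u\ }Y^{t\T}.
\]
The fibers of these two arrows are the other two pieces.
\end{proof}

\section{Maximal orders over complete discretely valued fields}\label{sec:orders}

In this section $F$ is complete for a discrete valuation, with valuation ring $\os_F$, uniformizer $\pi$ and residue field $k$.
Let $D$ be a finite-dimensional division algebra over $F$, not necessarily central.
Let $A$ be its maximal order, $J$ the radical of $A$, and $\Delta=A/J$.
The ring $A$ is finite free over $\os_F$ and has global dimension one.

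The kernel of $\Perf(A)\to\Perf(D)$ is generated by $\Delta$, so it is $\Perf(\Lambda)$ for $\Lambda=\operatorname{REnd}_A(\Delta)$.
We obtain a fiber sequence
\begin{equation}\label{eq:loc}
B(\Lambda)\longrightarrow B(A)\longrightarrow B(D).
\end{equation}
We compare $B(A)$ with $B(\Delta)$ in Section~\ref{sec:rigidity}, and $B(\Lambda)$ with $B(\Delta)$ in Section~\ref{sec:devissage}.

\subsection{Rigidity}\label{sec:rigidity}

\begin{proposition}\label{prop:rigid}
Reduction induces an equivalence $\Kinv(A)\otimes V\simeq\Kinv(\Delta)\otimes V$.
Hence $B(A)\simeq B(\Delta)$.
\end{proposition}

The proof is given after two lemmas.
The main theorem of \cite{CMM} says that $\Kinv(R)/\ell\simeq\Kinv(R/I)/\ell$ for a commutative henselian pair $(R,I)$, and we follow its strategy.
The additional input is the first lemma.
It combines the reduction to curves in \cite[\S4]{SV} with an idea of \cite[Proposition 2.1.5]{Mat}: nearby points differ by a norm from a splitting field.

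\begin{lemma}\label{lem:field}
Let $C$ be a central simple algebra over a field $\kappa$.
Let $(\os,\fm)$ be the henselization of a smooth $\kappa$-variety $X$ at a rational point $x$.
Then $\Kinv(C\otimes\os,C\otimes\fm)/\ell=0$.
\end{lemma}
\begin{proof}
The split case is in \cite{CMM}, so we may assume that $\kappa$ is infinite.
Let $E/\kappa$ be a finite Galois splitting field with group $G$.
For a commutative $\kappa$-algebra $R$ put
\[
\Theta(\Spec R)=\cofib\bigl(K(C\otimes R\otimes E)_{hG}\longrightarrow K(C\otimes R)\bigr).
\]
This functor commutes with filtered colimits of rings and is homotopy invariant on regular schemes.
It has norms along finite flat maps, compatible with base change.
It vanishes when $R$ is an $E$-algebra, because then $R\otimes E=\prod_GR$.

Put $S=\Spec\os$.
It suffices to show that the split injection $\pi_*\Theta(\Spec\kappa)\to\pi_*\Theta(S)$ is onto.
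Indeed, together with Lemma~\ref{lem:galois}, this identifies the spectrum in the statement with the homotopy $G$-orbits of the same spectrum for the split algebra $C_E$.

We use induction on $n=\dim X$, the case $n=0$ being trivial.
Let $\xi\in\pi_j\Theta(S)$.
After passing to an \'etale neighborhood of $x$, we may assume that $X$ is affine and connected and that $\xi$ is defined on $X$.
A general linear projection gives a finite map $q\colon X\to\A^n$ that is \'etale at $x$ and has $q(x)=0$.
It is flat, since both varieties are smooth.
Let $s_1\colon S\to X$ be the canonical map, and let $s_0\colon S\to X$ be the lift through $x$ of $(q_1,\dots,q_{n-1},0)\circ s_1$.
The map $s_0$ factors through the henselization of $\{q_n=0\}$ at $x$, so $s_0^*\xi$ comes from $\kappa$ by induction.
We show that $s_0^*\xi=s_1^*\xi$.

Put $Y=X\times_{\A^{n-1}}S$.
The function $t=q_n$ makes $Y$ finite flat over $\A^1_S$.
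We regard $s_0$ and $s_1$ as sections of $Y\to S$.
They lie in the smooth locus and meet the closed fiber in the same point $y$.
By Zariski's main theorem, $Y$ is the preimage of $\A^1_S$ in a scheme $\bar Y$ finite over $\mathbb P^1_S$.
Let $g\in\kappa[t]$ be a high power of the minimal polynomial of a nonzero primitive element of $E$, and put $m=\deg g$.
By Hensel's lemma, $\kappa[t]/(g)$ is an $E$-algebra.

The line bundle $\mathcal L=\os_{\bar Y}(s_0)(m)$ has a section $u$ with zero scheme $s_0(S)\sqcup H$, where $H=\{g=0\}\subset Y$.
For large $m$, the bundle $\mathcal L(-1)$ is globally generated.
Hence $\mathcal L$ has a section $w$ that vanishes on $\bar Y\setminus Y$ but not at $y$.
Put $b=u(s_1)/w(s_1)\in\fm$, and let $\tau$ be the coordinate of another affine line.
The closed subscheme
\[
\mathcal Z=\{u-\tau bw=0\}\subset\bar Y\times\A^1
\]
lies in $Y\times\A^1$.
It is thus proper and affine, hence finite, over $S\times\A^1$.
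It is also flat, because it is cut out by one equation with finitely many zeros on each fiber of a flat family of Cohen--Macaulay curves.

Since $b\in\fm$, the $S$-schemes $\mathcal Z_{\tau=0}$ and $\mathcal Z_{\tau=1}$ have the same closed fiber.
As $S$ is henselian and $\mathcal Z_{\tau=1}$ contains $s_1(S)$, we get $\mathcal Z_{\tau=1}=s_1(S)\sqcup H'$, where $H'$ has the same closed fiber as $H$.
By Hensel's lemma, $H'$ is an $E$-scheme, as is $H$.
Pull $\xi$ back to $\mathcal Z$ and take its norm to $S\times\A^1$.
Homotopy invariance gives
\[
s_0^*\xi+N_{H/S}(\xi|_H)=s_1^*\xi+N_{H'/S}(\xi|_{H'}).
\]
Both norms vanish, since $\Theta(H)=\Theta(H')=0$.
\end{proof}

Let $\mathcal H$ be the category of henselian nonunital commutative $\os_F$-algebras \cite[\S3]{CMM}.
It is closed under ideals, quotients and filtered colimits.
Its free object $I_n$ on $n$ generators is the augmentation ideal of the henselization of $\os_F[x_1,\dots,x_n]$ along $(x_1,\dots,x_n)$.

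For $I\in\mathcal H$, put $\fa=A\otimes_{\os_F}I$.
Since $A$ is finite over $\os_F$, this is a radical ring.
Write $K(\fa)$ and $\TC(\fa)$ for the relative spectra of the pair $(\Z\ltimes\fa,\fa)$; then $K_0(\fa)=0$.
Define
\[
\mathcal F(I)=\fib\bigl(\tau_{\ge1}K(\fa)\to\TC(\fa)\bigr)\otimes V .
\]

\begin{lemma}\label{lem:functor}
The functor $\mathcal F$ is uniformly bounded below and commutes with filtered colimits. Moreover:
\begin{enumerate}
\item It takes short exact sequences to fiber sequences.
\item For $\kappa=k$ or $\kappa=F$, it vanishes on the maximal ideal $\fm$ of the henselization $\os$ of $\A^n_\kappa$ at the origin.
\item If $\pi_j\mathcal F=0$ for $j<d$, then there are finitely many classes $\xi_i\in\pi_d\mathcal F(I_{n_i})$ such that every group $\pi_d\mathcal F(I)$ is generated by their images under the maps $I_{n_i}\to I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions hold because $\TC/\ell$ of a ring is $(-1)$-connective and commutes with filtered colimits \cite[\S2]{CMM}.

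(1) The functor $I\mapsto\fa$ is exact.
For associative rings, $\Kinv/\ell$ satisfies excision \cite{GH}, and so do the relative groups $K_i$ with $i\le0$, by Bass's theorem.
Since $K_0(\fa)=0$, both $\Kinv(\fa)\otimes V$ and $(\tau_{\le0}K(\fa))\otimes V$ take short exact sequences to fiber sequences.
The fiber of the map between them is $\mathcal F(I)$.

(2) By excision we may compute with the pair $(A_\kappa\otimes\os,A_\kappa\otimes\fm)$, where $A_\kappa=A\otimes_{\os_F}\kappa$.
Both $\Kinv$ \cite{DGM} and the nonpositive $K$-groups are invariant under nilpotent extensions.
So we may replace $A_\kappa$ by a simple factor $C$ of its semisimple quotient, and $\kappa$ by the center of $C$.
Then $C\otimes\os$ is regular and has no negative $K$-groups.
Now apply Lemma~\ref{lem:field}.

(3) Following \cite[\S4]{CMM}, call a functor $\mathcal H\to\Sp$ \emph{pseudocoherent} if, below any given degree, it agrees with an object of the thick subcategory generated by the functors $I\mapsto\Sigma^\infty_+(I^n)$.
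Here $I^n=\operatorname{Hom}(I_n,I)$ is a set.
As shown there, such functors have the finite generation property in (3).
They are closed under cofibers, retracts, smash products, and realizations of uniformly bounded below simplicial objects.
Hence they are also closed under homotopy orbits for a group whose classifying space has finite skeleta.
Iterating the bar construction shows that a connective functor $\Psi$ is pseudocoherent if $\Sigma^\infty_+\Omega^\infty\Psi$ is.

We check that the argument of \cite{CMM} does not need $\fa$ to be commutative.
As a set, $\fa$ is naturally a finite power of $I$.
Thus $H\fa$ is pseudocoherent, and so is the cyclic bar construction $\THH(\Z\ltimes\fa)$.
Proposition~\ref{prop:three} with $u=\mathrm{id}$ gives the same for $\TC(\Z\ltimes\fa)\otimes V$.

Next, $\GL_n(\Z\ltimes\fa)$ is the semidirect product of $\GL_n(\Z)$ and $1+M_n(\fa)$.
The first group has a classifying space with finite skeleta, and the second is a finite power of $I$ as a set.
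So $\Sigma^\infty_+B\GL_n(\Z\ltimes\fa)$ is pseudocoherent.
All the rings $\Z\ltimes\fa$ have stable rank two, so homological stability holds in a range independent of $I$ \cite{vdK}.
Therefore $\Sigma^\infty_+B\GL(\Z\ltimes\fa)^+$ is pseudocoherent, and hence so is $\tau_{\ge1}K(\Z\ltimes\fa)$.
Taking retracts and a fiber shows that $\mathcal F$ is pseudocoherent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We prove that $\pi_d\mathcal F=0$ by induction on $d$.
Assume that the lower homotopy functors vanish.
By Lemma~\ref{lem:functor}(1), $\pi_d\mathcal F$ is right exact.
For $\kappa=k$ or $F$, every henselian $\kappa$-algebra is a quotient of a filtered colimit of the algebras in (2).
Hence $\pi_d\mathcal F(I)=0$ if $\pi$ is invertible on $I$ or if $\pi I=0$.
By right exactness, the same holds if $\pi^mI=0$ for some $m$.

Let $[\pi]$ be the endomorphism of $I_n$ that multiplies the generators by $\pi$.
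Its image lies in $\pi I_n$, and $I_n$ has no $\pi$-torsion.
So $\pi$ is invertible on the colimit of $I_n$ along $[\pi]$.
Consequently there is an $m$ such that $[\pi]^m$ kills all the classes $\xi_i$ of (3).
For any $I$, a map $I_n\to\pi^mI\subset I$ factors through $[\pi]^m$.
Thus the first map in the exact sequence
\[
\pi_d\mathcal F(\pi^mI)\longrightarrow\pi_d\mathcal F(I)\longrightarrow\pi_d\mathcal F(I/\pi^mI)=0
\]
is zero, and $\pi_d\mathcal F(I)=0$.

Now take $I=\pi\os_F$.
The groups $K_i(A,\pi A)$ vanish for $i\le0$, since $A$ is regular and local and $A/\pi A$ is Artinian.
Excision gives $\Kinv(A,\pi A)\otimes V=\mathcal F(I)=0$.
Finally $\Kinv(A/\pi A)\simeq\Kinv(\Delta)$ by \cite{DGM}.
\end{proof}

\subsection{The failure of d\'evissage}\label{sec:devissage}

The only nonzero homotopy groups of $\Lambda$ are $\pi_0\Lambda=\Delta$ and $\pi_{-1}\Lambda=M$, where $M$ is the bimodule dual to $J/J^2$.
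The connective cover $\Delta\to\Lambda$ induces the functor that regards a $\Delta$-module as an $A$-module.
By Quillen's localization and d\'evissage theorems, $K(\Delta)\simeq K(\Lambda)$.

\begin{theorem}\label{thm:dev}
If $\ell\ne\operatorname{char}k$, then $B(\Delta)\to B(\Lambda)$ is an equivalence.
If $\ell=p=\operatorname{char}k$ and $[k:k^p]=p^r<\infty$, then its cofiber lies in $\Sp_{\le r-3}$.
\end{theorem}

In the first case $\TC/\ell$ vanishes on both rings, which proves the assertion.
For the rest of this subsection we are in the second case; the characteristic of $F$ may be $0$ or $p$.
We first bound the fiber of Frobenius on the associated graded ring of $\Lambda$.
For a ring spectrum $R$ put
\[
\Phi(R)=\fib\bigl(\varphi\colon\THH(R)\to\THH(R)^{tC_p}\bigr).
\]

\begin{lemma}\label{lem:segal}
The trivial square-zero extension $\Lambda'=\Delta\oplus M[-1]$ satisfies $\Phi(\Lambda')\in\Sp_{\le r-3}$, and $\THH(\Lambda')$ is bounded below.
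\end{lemma}
\begin{proof}
\emph{Step 1: commutative rings.}
Let $R$ be an ind-smooth $\F_p$-algebra with $\Omega^1_R$ free of rank $m$.
On the graded pieces of the motivic filtrations, $\varphi$ is the natural map
\[
(\tau^{\le i}\Omega_R^\bullet)[2i]\longrightarrow\Omega_R^\bullet[2i]\qquad(i\in\Z);
\]
see \cite[\S8, proof of Corollary 8.18]{BMS}.
Its cofiber is zero for $i\ge m$ and lies in homological degrees at most $i-1$ otherwise.
Hence $\Phi(R)\in\Sp_{\le m-3}$.

\emph{Step 2: twisted Laurent polynomials.}
Conjugation by a uniformizer of $D$ induces a $k$-automorphism $\sigma$ of $\Delta$, and $P=\gr_JA$ is $\Delta[x;\sigma]$.
Put $L=P[x^{-1}]$.
Let $e$ be the order of $\sigma$ on the center of $\Delta$, and let $k_0$ be its fixed field there.
Choose a finite Galois extension $E/k_0$ with $\Delta\otimes_{k_0}E\cong M_d(E)^e$.
Then $\sigma$ permutes the factors cyclically, and $\sigma^e$ is inner on each factor.
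So $L\otimes_{k_0}E$ is Morita equivalent to $E[y^{\pm1}]$.
Since $[E:E^p]=p^r$, Step~1 and Lemma~\ref{lem:galois} give
\[
\Phi(\Delta)\in\Sp_{\le r-3},\qquad\Phi(L)\in\Sp_{\le r-2}.
\]

\emph{Step 3: localization.}
The graded ring spectrum $\operatorname{REnd}_P(\Delta)$ consists of $\Delta$ in weight zero and $M[-1]$ in weight $-1$, so it is $\Lambda'$.
Hence
\[
\THH(\Lambda')\simeq\fib\bigl(\THH(P)\to\THH(L)\bigr)
\]
as cyclotomic spectra, and this is bounded below.
Frobenius multiplies the $x$-degree by $p$.
So both terms split, as cyclotomic spectra, into the parts of positive and nonpositive degree.

For $R=P$ or $L$, the bimodule resolution
\[
0\to R\otimes_\Delta\Delta x\otimes_\Delta R\to R\otimes_\Delta R\to R\to0
\]
expresses the degree $w$ part of $\THH(R)$ as the cofiber of a map $\THH(\Delta;\Delta x\otimes_\Delta R_{w-1})\to\THH(\Delta;R_w)$.
Thus $\THH(P)\to\THH(L)$ is an equivalence in $x$-degrees $w\ge1$.
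It follows that $\Phi(\Lambda')$ is the fiber of a map from $\Phi(\Delta)$ to a summand of $\Phi(L)$.
By Step~2, it lies in $\Sp_{\le r-3}$.
\end{proof}

The covers $\tau_{\ge-n}\Lambda$, $n\ge0$, make $\Lambda$ an increasingly filtered $\Z$-algebra.
Its associated graded ring is $\Lambda'$, with $M[-1]$ in weight one.
The cyclic bar construction inherits an exhaustive increasing filtration $\Fil_n\THH(\Lambda)$ by $\THH(\Z)$-modules with $\T$-action.
Its graded pieces are the weight components $Y_n$ of $\THH(\Lambda')$, and $\Fil_0=\THH(\Delta)$.

The Tate diagonal multiplies filtration degrees by $p$.
It therefore gives maps $\varphi\colon\Fil_n\to(\Fil_{pn})^{tC_p}$.
Their colimit is the Frobenius of $\THH(\Lambda)$, and they induce the components $\varphi_n\colon Y_n\to Y_{pn}^{tC_p}$ of the Frobenius of $\THH(\Lambda')$.
This is the construction of \cite[Appendix A]{AMMN}, which does not depend on the direction of the filtration.

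\begin{lemma}\label{lem:weights}
We have $\fib(\varphi_n)\in\Sp_{\le r-3}$ for all $n$, and $Y_m^{tC_p}=0$ for $p\nmid m$.
\end{lemma}
\begin{proof}
The map $\varphi_n$ is a retract of the Frobenius of $\THH(\Lambda')=\bigoplus_nY_n$, so Lemma~\ref{lem:segal} gives the first claim.
For $p\nmid m$, the map $0\to Y_m^{tC_p}$ is also such a retract, so $Y_m^{tC_p}$ is bounded above.
It is a module over the $2$-periodic ring $\THH(\F_p)^{tC_p}$, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Put $X_n=\Fil_n/\Fil_0$ and $X=\colim_nX_n=\THH(\Lambda)/\THH(\Delta)$.
These spectra are uniformly bounded below.
Since $K(\Delta)\simeq K(\Lambda)$, the cofiber in the theorem is $\Sigma^{-1}\Gamma\TC(X)$.
Using $\varphi$ and the transition map $u\colon X_n\to X_{pn}$, define
\[
W_n=\TC(X_n,X_{pn}),\qquad W=\colim_nW_n .
\]

We first show that $W\in\Sp_{\le r-3}$.
We have $W_0=0$ and $W_n/W_{n-1}=\TC(Y_n,Q_n)$, where $Q_n=X_{pn}/X_{p(n-1)}$.
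By Lemma~\ref{lem:weights}, $Q_n^{tC_p}\simeq Y_{pn}^{tC_p}$.
For $n\ge2$ the map $u\colon Y_n\to Q_n$ is null, because $n\le p(n-1)$.
For $n=1$ the map $\can\circ u^{h\T}$ factors through $(Y_1^{tC_p})^{h\T}=0$.
In both cases only Frobenius remains, so
\[
W_n/W_{n-1}\simeq\fib(\varphi_n)^{h\T}\in\Sp_{\le r-3}.
\]
Extensions and filtered colimits preserve this bound.

Next we show that $W\otimes V\to\TC(X)\otimes V$ is an equivalence.
We compare the graded pieces in Proposition~\ref{prop:three}.
The first two commute with colimits in $X_n$.
The third is zero for $\TC(X)$.
For $W$ it is $\colim_n\fib(X_n\to X_{pn})^{t\T}\otimes V$, which also vanishes, because the transition map from stage $n$ to stage $pn$ is null.

Therefore $\Gamma\TC(X)\simeq\Gamma W$.
As $W$ is bounded above, $\Gamma W=W/p\in\Sp_{\le r-2}$.
Desuspending gives the stated bound.
\end{proof}

\section{\'Etale descent over higher local fields}\label{sec:LQ}

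We now run the induction on the dimension, first for $B$ and then integrally.
We keep track of the top homotopy group, which is needed for Theorem~\ref{intro:C}.

\subsection{The comparison with finite coefficients}

\begin{theorem}\label{thm:mod}
Let $F$ be an $h$-dimensional local field, $D$ a finite-dimensional division algebra over $F$, and $\ell$ any prime.
Then $B(D)\in\Sp_{\le h-2}$, and the norm is an isomorphism
\[
N_{D/F}\colon\pi_{h-2}B(D)\xrightarrow{\ \sim\ }\pi_{h-2}B(F)\cong\Z/\ell .
\]
\end{theorem}
\begin{proof}
If $\ell\ne\operatorname{char}F$, then $\TC(D)/\ell=0$.
If $\ell=\operatorname{char}F$, then $K(D)$ and $\TC(D)$ are $K(\F_\ell)$-modules and hence $K(1)$-acyclic.
So in the respective cases
\begin{equation}\label{eq:selmer}
B(D)=\fib\bigl(K(D)\to L_{K(1)}K(D)\bigr)/\ell,\qquad B(D)=\fib\bigl(K(D)\to\TC(D)\bigr)/\ell .
\end{equation}
For $h=0$, $D$ is a finite field.
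By the standard calculations for finite fields, both maps in \eqref{eq:selmer} are connective covers modulo $\ell$.
The group $\pi_{-1}$ of the target modulo $\ell$ is $H^1(D,\Z/\ell)\cong\Z/\ell$.
The norm acts on it by corestriction, which is bijective.

Let $h\ge1$, and use the notation of Section~\ref{sec:orders}.
By induction, the theorem holds for $\Delta$ over $k$.
Proposition~\ref{prop:rigid} gives $B(A)\simeq B(\Delta)\in\Sp_{\le h-3}$.
Theorem~\ref{thm:dev}, with $r=h-1$ if $\ell=\operatorname{char}k$, shows that the cofiber of $B(\Delta)\to B(\Lambda)$ lies in $\Sp_{\le h-4}$.
Hence $B(\Lambda)\in\Sp_{\le h-3}$ and $\pi_{h-3}B(\Lambda)=\pi_{h-3}B(\Delta)$.
By \eqref{eq:loc}, $B(D)\in\Sp_{\le h-2}$, and $\pi_{h-2}B(D)$ is the kernel of the endomorphism of $\pi_{h-3}B(\Delta)$ induced by the bimodule $\Delta\otimes_A^{\mathbf L}\Delta$.

This bimodule has homology $\Delta$ in degree zero and $J/J^2$ in degree one.
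By additivity, the endomorphism is $1-\rho_*$ for a $k$-automorphism $\rho$ of $\Delta$.
It is zero, because $N_{\Delta/k}\rho_*=N_{\Delta/k}$ and $N_{\Delta/k}$ is injective.
Thus $\pi_{h-2}B(D)\cong\pi_{h-3}B(\Delta)$.
Restriction of scalars maps the sequence \eqref{eq:loc} for $D$ to that for $F$, so this isomorphism identifies $N_{D/F}$ with $N_{\Delta/k}$.
\end{proof}

\subsection{The integral comparison}

\begin{theorem}\label{thm:LQ}
Let $D$ be a central division algebra over an $h$-dimensional local field $F$, and put $\mathcal B(D)=\fib(K(D)\to K^{\et}(D))$.
Then $\mathcal B(D)\in\Sp_{\le h-3}$.
The group $\pi_{h-3}\mathcal B(D)$ is nonzero, and $N_{D/F}$ embeds it in $\pi_{h-3}\mathcal B(F)$.
\end{theorem}
\begin{proof}
Fix $\ell$, and consider the targets in \eqref{eq:selmer} as presheaves on the small \'etale site of $F$.
They are sheaves, by \cite[Theorem 7.14]{CM} and by Lemma~\ref{lem:galois}, respectively.
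Being modules over \'etale $K$-theory, they are hypersheaves \cite[Theorem 1.3]{CM}.
Hence
\[
\mathcal B(D)/\ell\simeq\fib\bigl(B(D)\to B^{\et}(D)\bigr),
\]
where $B^{\et}$ denotes the hypersheafification.
Its stalk is $B(F^{\sep})$.
For $\ell\ne\operatorname{char}F$ this is $\fib(ku\to KU)/\ell$ by Suslin's theorem, and otherwise it is zero \cite[\S1.2]{CMM}.
So $B^{\et}(D)\in\Sp_{\le-3}$, and Theorem~\ref{thm:mod} holds with $\mathcal B/\ell$ in place of $B$.

Rational $K$-theory satisfies Galois descent and $F$ has finite cohomological dimension.
So the groups $\pi_j\mathcal B(D)$ are torsion.
The $\ell$-torsion of $\pi_j\mathcal B(D)$ is a quotient of $\pi_{j+1}(\mathcal B(D)/\ell)$.
Varying $\ell$, we get $\pi_j\mathcal B(D)=0$ for $j\ge h-2$.
The $\ell$-torsion of $\pi_{h-3}\mathcal B(D)$ is then $\pi_{h-2}B(D)\cong\Z/\ell$, and the norm is injective on it for every $\ell$.
\end{proof}

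\section{Reduced norms over three- and four-dimensional local fields}\label{sec:nrd}

This section identifies $\SK_m(D)$ with a subquotient of a single Galois cohomology group.
Throughout, $m\in\{1,2\}$, $F$ is a local field of dimension $h\le m+2$, and $D$ is a central division algebra over $F$ of index $n$ and Brauer class $\alpha$.

\subsection{Vanishing of the kernel}

\begin{theorem}\label{thm:vanishing}
If $h\le m+1$, then $\SK_m(D)=0$.
In particular, $\SK_2(D)=0$ over every local field of dimension at most three.
\end{theorem}

We deduce this from Proposition~\ref{prop:sub} below.
By Theorem~\ref{thm:LQ}, the spectrum $\mathcal B(D)\otimes\Q/\Z\simeq\Sigma\mathcal B(D)$ lies in $\Sp_{\le h-2}$.
We therefore have inclusions
\[
\mathcal D:=K_{m+1}(D)\otimes\Q/\Z\ \subset\ K_{m+1}(D;\Q/\Z)\ \subset\ K^{\et}_{m+1}(D;\Q/\Z).
\]
The subgroup $\mathcal D$ is the kernel of the Bockstein $\beta\colon K_{m+1}(D;\Q/\Z)\to K_m(D)$.
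It equals $i_D(K_{m+1}(F)\otimes\Q/\Z)$, since $i_D$ is a rational equivalence.

By Morita equivalence over $F^{\sep}$, Suslin's theorem and \cite{GL}, the descent spectral sequence for $K^{\et}_*(D;\Q/\Z)$ has the terms $H^s(F,\Q/\Z(i))$, $i\ge0$, in total degree $2i-s$.
Its differentials raise $s$ by at least three.
Both $i_D$ and $N_{D/F}$ act on these terms as multiplication by $n$.
In total degree $m+1$, only the weights $m$, $m+1$ and $m+2$ occur.
We obtain maps
\[
H^{m+3}(F,\Q/\Z(m+2))\xrightarrow{\ t_D\ }K^{\et}_{m+1}(D;\Q/\Z)\xrightarrow{\ e_D\ }H^{m-1}(F,\Q/\Z(m)),
\]
and $\ker e_D/\im t_D$ is a quotient of $H^{m+1}(F,\Q/\Z(m+1))=K^M_{m+1}(F)\otimes\Q/\Z$.
Multiplication by $n$ is onto on the latter group, so
\begin{equation}\label{eq:kere}
\ker e_D\subset\mathcal D+\im t_D .
\end{equation}

For a field $L$, the map $K(L)\to K^{\et}(L)$ with $\Q/\Z$-coefficients is filtered.
In weight $i$ it is the inclusion of $\tau^{\le i}R\Gamma(L,\Q/\Z(i))[2i]$ into the whole complex \cite{Voe,GL}.
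This has two standard consequences.
\begin{enumerate}
\item[(a)] The map $e_L\colon K_{m+1}(L;\Q/\Z)\to H^{m-1}(L,\Q/\Z(m))$ is onto, and its kernel is the image of $K^M_{m+1}(L)\otimes\Q/\Z$.
Hence $\beta=\delta_Le_L$ for a natural map $\delta_L$ whose kernel is $e_L(K_{m+1}(L)\otimes\Q/\Z)$.
\item[(b)] If $h=m+2$, then $t_F(c)\in K_{m+1}(F;\Q/\Z)$ only for $c=0$.
Indeed, $t_F$ identifies $H^{h+1}(F,\Q/\Z(h))$ with the top homotopy group $\pi_{h-1}$ of the cofiber of the comparison.
\end{enumerate}

\begin{proposition}\label{prop:sub}
Put $U=t_D^{-1}\bigl(K_{m+1}(D;\Q/\Z)\bigr)$ and $U_0=t_D^{-1}(\mathcal D)$.
Then $\beta t_D$ induces an isomorphism $U/U_0\cong\SK_m(D)$.
\end{proposition}
\begin{proof}
Let $F'$ be the function field of the Severi--Brauer variety of $D$.
The map $K_m(F)\to K_m(F')$ is injective, and its composite with $\Nrd_m$ is restriction to $D_{F'}$ followed by Morita equivalence \cite[\S5]{Sus}.
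Applying (a) over $F'$ therefore gives
\[
\Nrd_m(\beta y)=\delta_F(e_Dy)\qquad\text{for }y\in K_{m+1}(D;\Q/\Z).
\]
Since $e_Di_D=ne_F$ and $K_{m+1}(F)\otimes\Q/\Z$ is divisible, (a) also gives $\ker\delta_F=e_D(\mathcal D)$.
By \eqref{eq:kere}, $\beta y$ lies in $\SK_m(D)$ if and only if $y\in\mathcal D+\im t_D$.
The group $\SK_m(D)$ is torsion, so it lies in the image of $\beta$.
As $\ker\beta=\mathcal D$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Here $m+3>h+1$, so the source of $t_D$ is zero and $U=0$.
\end{proof}

\subsection{The first nonzero kernels}

\begin{theorem}\label{thm:cyclic}
If $h=m+2$, then $\SK_m(D)$ is cyclic of order dividing $\ind D/\per D$.
For $m=1$ its order is exactly $\ind D/\per D$.
\end{theorem}

The lower bound uses the following lemma.

\begin{lemma}\label{lem:rank}
If $h=3$, then $K_0^{\et}(D^{\mathrm{op}})$ contains a class whose image in $K_0(F^{\sep})=\Z$ is $\per D$.
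\end{lemma}
\begin{proof}
In the integral descent spectral sequence, the differentials leaving $H^0(F,\Z)$ land in subquotients of $H^{s+1}(F,K_s(F^{\sep}))$, $s\ge1$.
The first one sends $1$ to $\pm\alpha$ (see \cite[Proposition 6.9.1]{KL} and \cite{Ant}), so it kills $\per D$.
We show that the groups with $s\ge2$ vanish.

At $p=\operatorname{char}F$ this holds because the strict $p$-cohomological dimension is at most two.
Let $\ell\ne\operatorname{char}F$.
The group $K_s(F^{\sep})$ is $\ell$-divisible.
Its $\ell$-primary torsion is zero for $s$ even and $\Q_\ell/\Z_\ell((s+1)/2)$ for $s$ odd.
Since $\operatorname{cd}_\ell F=4$, only $H^4(F,\Q_\ell/\Z_\ell(2))$ remains, and this group is divisible.
Corestriction from $F(\mu_{\ell^\nu})$ and Kato's isomorphism make $H^4(F,\Z/\ell^\nu(2))$ a quotient of the Galois coinvariants of $\Z/\ell^\nu(-1)$.
These have bounded order, because $F$ contains only finitely many $\ell$-power roots of unity.
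So the divisible group has bounded exponent and vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The source of $t_D$ is $\Q/\Z$.
We compute the subgroups in Proposition~\ref{prop:sub}.

An element $c$ lies in $U$ exactly when $t_D(c)$ has zero boundary in $\pi_{h-3}\mathcal B(D)$.
By Theorem~\ref{thm:LQ}, this can be tested after applying the norm.
Since $N_{D/F}t_D(c)=t_F(nc)$, property (b) gives
\[
U=\tfrac1n\Z/\Z .
\]

Let $\varepsilon=i_D(1)\otimes\frac1n\in K_0(D;\Q/\Z)$.
It is the image of a rational class of rank one, so its weight-zero component vanishes.
Compare the Postnikov boundary with the boundary for $\Z\to\Q\to\Q/\Z$.
This identifies the component of $\varepsilon$ in $H^2(F,\Q/\Z(1))=\Br(F)$, up to sign, with the first differential of $1$ in the integral spectral sequence, namely $\pm\alpha$.
A symbol $z\in K^M_{m+1}(F)$ raises the weight by $m+1$ and acts on the terms by cup product, up to sign.
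Thus
\[
t_D(\alpha\cup z)=\pm z\cdot\varepsilon=\pm i_D(z)\otimes\tfrac1n\in\mathcal D .
\]
Every nonzero multiple of $\alpha$ pairs nontrivially with $K^M_{m+1}(F)$.
So the classes $\alpha\cup z$ form the subgroup of order $\per D$, and
\[
\tfrac1{\per D}\Z/\Z\subset U_0 .
\]
This proves the first assertion.

Let $m=1$, and let $x$ be the class of Lemma~\ref{lem:rank}.
The tensor product over $D$ makes multiplication by $x$ a map $K^{\et}(D)\to K^{\et}(F)$, and $x\cdot t_D(c)=t_F(\per D\cdot c)$.
This map sends $\mathcal D$ into $K_2^{\et}(F)\otimes\Q/\Z$, which is $K_2(F)\otimes\Q/\Z$ by Theorem~\ref{thm:LQ}.
By (b), $\per D$ kills $U_0$.
Hence the last inclusion is an equality.
\end{proof}

\subsection{Open problems}

In dimension four, the bound of Theorem~\ref{thm:cyclic} is attained by $D=D_0((t))$ for every division algebra $D_0$ over a three-dimensional local field.
Indeed, $\SK_1(D_0)$ embeds in $\SK_2(D)$ \cite[Proposition 5.2.2]{Mat}.
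We have not determined the order of $\SK_2(D)$ for a general $D$ in that dimension.

Matsukawa also conjectures that $\SK_2$ vanishes over two- and three-dimensional global fields \cite[Conjecture 5.3.5]{Mat}.
We do not prove this.
Our induction uses completeness through Proposition~\ref{prop:rigid}, and we do not know whether the analogue of Theorem~\ref{thm:LQ} holds over those fields.

\end{document}
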